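# Internal Modes of the Topological Discrete sine-Gordon Kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of internal modes of the kink in the TDSG system of Speight and Ward, for every lattice spacing $h$ and every kink position. There is always one such mode, a second exists precisely above a position-dependent critical spacing, and there is never a third. As $h\to0$ the first mode has $\omega^2=1-h^4/9+O(h^6)$. We also show that the fluctuation determinant is an affine function of the moduli space metric. This makes the mode frequencies and the Casimir energy monotone between the site-centred and bond-centred kinks, and gives the asymptotic size of the Casimir barrier.

## 1. Introduction

A kink with a localised mode of vibration can store energy in one collision and give it back in the next. This exchange is the accepted explanation of the resonance windows in $\phi^4$ scattering [1]. The continuum sine-Gordon kink has no such mode [2], but a lattice can create one. In the Frenkel-Kontorova chain, perturbative and numerical studies find a mode at a distance of order $h^4$ below the phonon band [3-6].

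Our subject is the topological discrete sine-Gordon system (TDSG) [7], whose static kink can sit anywhere on the lattice. Kotecha [8] observed resonance windows in this system and attributed them to a shape mode. The evidence for the mode came from a collective coordinate approximation and from a Fourier analysis of simulations. The two disagreed on how the frequency depends on $h$. The first suggested convergence to Rice's quasimode frequency [9], and the limit $h\to0$ was left open.

Speight [10] computed the Casimir energy of the kink by diagonalising truncated matrices. He found it to be roughly sinusoidal in the kink position, with maxima at the sites. In [11] he treated a family of related chains numerically and asked for a proof that the truncations converge. Later work on exceptional discretisations found travelling kinks in nearby models [12]. We know of no rigorous determination of the TDSG kink spectrum.

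Let $0<h<2$, and let $\beta\in[0,\frac12]$ be the distance from the kink centre $b$ to the nearest site, in units of $h$. The phonon band is $1\le\omega\le2/h$. An internal mode is a square-summable normal mode with $\omega\neq0$. We prove the following.

*(a)* There is a continuous, strictly increasing function $h_*(\beta)$, with $1.23<h_*(0)<1.24$ and $h_*(\frac12)=2$, such that the kink has exactly one internal mode for $h\le h_*(\beta)$ and exactly two for $h>h_*(\beta)$. Their frequencies $\omega_1<\omega_2$ lie below the band.

*(b)* At fixed $h$, $\omega_1$ strictly decreases with $\beta$, and $\omega_2$ strictly increases for as long as it exists.

*(c)* As $h\to0$, $\omega_1^2=1-h^4/9+O(h^6)$, uniformly in $b$.

*(d)* For $h\ge2/\sqrt3$, the first mode of the site-centred kink continues to a family of exact time-periodic solutions of the nonlinear equation.

*(e)* The truncated Casimir energies converge. Their limit $\mathcal E(b)$ strictly decreases with $\beta$, and as $h\to0$, uniformly in $b$,
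$$\mathcal E(b)-\mathcal E(h/2)=\frac{4\pi}{h}\Big(\ln\frac1h+O(1)\Big)\,e^{-\pi^2/h}\cos^2\frac{\pi b}{h}.$$

There are four further sections. Section 2 sets up the linearised problem. In section 3 we count the modes and prove (a) and (b). Section 4 proves (c), (d) and (e), and section 5 discusses what remains open.

## 2. Small oscillations in TDSG

### 2.1 The linearised equation

Put
$$\delta=\ln\frac{2+h}{2-h},\qquad c=\cosh\delta=\frac{4+h^2}{4-h^2},\qquad s=\sinh\delta .$$
The equation of motion [7] is
$$2(c-1)\ddot\psi_n=\cos\psi_n(\sin\psi_{n+1}+\sin\psi_{n-1})-c\sin\psi_n(\cos\psi_{n+1}+\cos\psi_{n-1}).\tag{1}$$
The static kink is $\psi^K_n=2\tan^{-1}e^{x_n}$, where $x_n=x+n\delta$ and $x=-b\delta/h$. By translation and reflection we may take $x=\beta\delta$ whenever $x$ is real.

Write $C_n=\cosh x_n$ and $T_n=\tanh x_n$, so that $\sin\psi_n^K=1/C_n$ and $\cos\psi^K_n=-T_n$. We shall often use
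$$C_{n\pm1}=C_n(c\pm sT_n),\qquad C_{n+1}C_{n-1}=C_n^2+s^2,\qquad T_{n+1}-T_n=\frac{s}{C_nC_{n+1}}.\tag{2}$$

Set $\psi=\psi^K+u$ and linearise the right side of (1). The coefficient of $u_{n\pm1}$ is $T_nT_{n\pm1}+c/(C_nC_{n\pm1})=1$. That of $u_n$ is $-\sum_\pm\big(c-s^2/(C_nC_{n\pm1})\big)$. Hence $\ddot u+Lu=0$, where
$$2(c-1)L=2c-S-2c\,\Omega,\qquad (Su)_n=u_{n+1}+u_{n-1},\qquad \Omega_n=\frac{s^2}{C_{n+1}C_{n-1}}.\tag{3}$$
We also write $\Delta=S-2$ and $(\nabla u)_n=u_{n+1}-u_n$.

The vacuum operator $L^0$ is obtained by dropping $\Omega$, and its spectrum is $[1,4/h^2]$. Since $\Omega$ decays exponentially, the standard theory of Jacobi operators applies [13]. The eigenvalues of $L$ are simple, finite in number and outside this closed interval. The $j$th eigenvector below the band ($j=0,1,\dots$) has $j$ nodes.

There is no spectrum above the band, because $\Omega>0$. The translation mode $1/C_n$ has no node, so its eigenvalue $0$ is the lowest.

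### 2.2 Jost solutions

It helps to let the strength of the potential vary, so consider
$$u_{n+1}+u_{n-1}+2g\,\Omega_nu_n=2\cosh\kappa\;u_n,\qquad\kappa\ge0.\tag{4}$$
The normal mode equation $Lu=\omega^2u$ is the case
$$g=c,\qquad \omega^2=\frac{c-\cosh\kappa}{c-1}.\tag{5}$$

Let $z=e^{-\kappa}$, and let $f^\pm_n$ be the solutions of (4) asymptotic to $z^{\pm n}$ as $n\to\pm\infty$. The sequence $m_n=z^{-n}f_n^+$ satisfies
$$m_n=1-2g\sum_{j>n}G(j-n)\Omega_jm_j,\qquad G(j)=z+z^3+\dots+z^{2j-1}\le j.\tag{6}$$
In particular $f_n^+$ involves only the $\Omega_j$ with $j>n$. Similarly $f^-_n$ involves only those with $j<n$. The Wronskian $W=f^-_{n+1}f^+_n-f^-_nf^+_{n+1}$ can be written, for any $n$, as
$$W=2(\cosh\kappa-g\Omega_n)f_n^-f_n^+-f^-_{n-1}f^+_n-f^-_nf^+_{n+1}.\tag{7}$$
It also equals $2\sinh\kappa-2g\sum_j\Omega_jm_j$, so iterating (6) gives
$$W=2\sinh\kappa+\sum_{k\ge1}(-2g)^k\sum_{n_1<\dots<n_k}\Omega_{n_1}G(n_2-n_1)\Omega_{n_2}\cdots G(n_k-n_{k-1})\Omega_{n_k}.\tag{8}$$
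The $k$th term is at most $\big(2|g|\sum_n(1+|n|)^2|\Omega_n|\big)^k/k!$. So $W$ is entire in $g$, and analytic in complex $x$ away from the poles of the $\Omega_n$.

For real $x$ and $\kappa>0$ we use the standard identification of Jost functions with perturbation determinants [13, 14]:
$$W=2\sinh\kappa\,\det(1-gB),\qquad B=2\Omega^{1/2}(2\cosh\kappa-S)^{-1}\Omega^{1/2}.\tag{9}$$
Here $B$ is positive and of trace class. At $g=c$ the zeros of $W$ in $\kappa>0$ are simple and give the eigenvalues of $L$. Likewise $m_1=\det\big(1-2g\Omega(2\cosh\kappa-S)^{-1}\big)$, with $S$ and $\Omega$ restricted to $n\ge2$.

For each $\kappa$ there is a value of $g$ at which everything is explicit. By (2), for any constant $A$, the sequence $v_n=z^n(A+T_n)$ satisfies
$$v_{n+1}+v_{n-1}-2\cosh\kappa\;v_n=-2\Omega_nz^n\Big(\frac cs\sinh\kappa+T_n\cosh\kappa\Big).\tag{10}$$
Take $A=\tanh\kappa/\tanh\delta$. Then at $g=g_0:=\cosh\kappa$,
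$$f_n^\pm=z^{\pm n}\,\frac{A\pm T_n}{A+1},\qquad W=2\sinh\kappa\,\frac{\sinh(\kappa-\delta)}{\sinh(\kappa+\delta)}.\tag{11}$$
This is the known reflectionless one-soliton problem of the Kac-van Moerbeke lattice [13]. It agrees with the physical problem only at $\omega=0$, but it will serve for comparison.

## 3. Counting the internal modes

### 3.1 Reduction at the band edge

Let $N$ be the number of eigenvalues of $L$ below $1$, including the zero mode. It is the largest dimension of a subspace on which the form $\|\nabla u\|^2-2c\sum\Omega_nu_n^2$ is negative definite.

We may compute this dimension in the Hilbert space with squared norm $u_0^2+\|\nabla u\|^2$. Finitely supported sequences are dense there: truncate $\nabla u$, then bring the constant tails slowly to zero. The form $\sum\Omega_nu_n^2$ is compact there, because $|u_n|\le|u_0|+|n|^{1/2}\|\nabla u\|$.

By the min-max principle, $N$ is the number of values $g<c$ for which
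$$-\Delta u=2g\,\Omega u\tag{12}$$
has a nonzero solution with $\|\nabla u\|<\infty$. At each end of the lattice, (12) has a one-dimensional space of bounded solutions, and the other solutions grow linearly. So the condition is that $u$ be bounded, and each such $g$ is simple.

Two of these values are explicit: $g=0$ with $u_n=1$, and $g=1$ with $u_n=T_n$. Since $c>1$, **an internal mode exists for every $h$ and $b$.**

To find the other values we remove these two, in the manner of a Darboux-Crum transformation [15]. Given a solution of (12), put
$$\rho_n=C_nC_{n+1}(u_{n+1}-u_n),\qquad\phi_n=\rho_n-\rho_{n-1}.$$
Multiplying (12) by $C_{n+1}C_{n-1}$ gives
$$\frac{C_{n-1}\rho_n-C_{n+1}\rho_{n-1}}{C_n}=-2gs^2u_n.\tag{13}$$
Take the forward difference of (13), multiply by $C_nC_{n+1}$ and use (2). The result is
$$C_n^2\phi_{n+1}-C_{n+1}^2\phi_n=-2(g-1)s^2\rho_n.\tag{14}$$
Now take the backward difference and use $C_{n+1}^2+C_{n-1}^2=(2+4s^2)C_n^2-2s^2$. This gives
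$$-s^{-2}\Delta\phi+4\phi=2g\,C_n^{-2}\phi.\tag{15}$$

Suppose $g\ne0,1$. By (14) and (13) the map $u\mapsto\phi$ is injective. It is therefore a bijection between the two-dimensional solution spaces of (12) and (15).

If $u$ is bounded at one end, summing (12) shows that $\nabla u=O(e^{-2|x_n|})$ there, so $\rho$ and $\phi$ are bounded there too. The solutions of (15) bounded at that end form a line, and they decay exponentially. The bijection thus matches the distinguished lines at both ends. Hence (12) has a nonzero bounded solution exactly when (15) has one in $\ell^2$.

An $\ell^2$ solution of (15) requires $g\ge2$, so the excluded values $0$ and $1$ do not occur. Applying min-max to (15), we obtain
$$N=2+\#\{\text{negative eigenvalues of }K\},\qquad K=-s^{-2}\Delta+V,\qquad V_n=4-\frac{2c}{C_n^2}.\tag{16}$$
Moreover $K$ has a kernel exactly when $W=0$ at $\kappa=0$, $g=c$.

The operator $K$ is easy to handle. For $n\neq0$ we have $|x_n|\ge\delta/2$, so
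$$V_n\ge4-\frac{2c}{\cosh^2(\delta/2)}=\frac4{c+1}>0.\tag{17}$$
Thus $K\ge4/(c+1)$ on the subspace $\phi_0=0$, and $K$ has at most one eigenvalue $\le0$. **There are never more than two internal modes.** If $\beta=\frac12$, then (17) holds at $n=0$ as well, so the bond-centred kink has exactly one for all $h$.

### 3.2 Dependence on the kink position

A kink moving along the moduli space has kinetic energy $\delta^2P\dot b^2/4h$ [7], where
$$P(x)=\sum_n\operatorname{sech}^2(x+n\delta)=\frac2\delta+\frac{4\pi^2}{\delta^2}\sum_{j\ge1}\frac{j\cos(2\pi jx/\delta)}{\sinh(\pi^2j/\delta)}.\tag{18}$$
The second form comes from Poisson summation.

The function $P$ is even and elliptic, with periods $\delta$ and $i\pi$. It has one double pole per cell, and $P(i\pi/2+\epsilon)\sim-\epsilon^{-2}$. So it takes each value only at one pair $\pm x$ modulo periods, and it is injective on $[0,\delta/2]$. Since (18) gives $P(0)>P(\delta/2)$, it strictly decreases with $\beta$.

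We claim that at $g=c$, for all $\kappa\ge0$,
$$W=\alpha(\kappa)+2s^2(\cosh\kappa-c)\,F(\kappa)^2\,P(x),\tag{19}$$
where $\alpha$ and $F$ do not depend on $x$, and $F>0$.

By (8), $W$ is also elliptic in $x$ with periods $\delta$ and $i\pi$. Its only possible pole in a cell is at $i\pi/2$. At $x=i\pi/2+\epsilon$ we have $C_n=i\sinh(n\delta+\epsilon)$. Only $\Omega_{\pm1}$ are singular there:
$$2c\,\Omega_{\pm1}=\mp\frac s\epsilon+O(1),\qquad\Omega_0=1+O(\epsilon).$$
At $\epsilon=0$ the remaining coefficients are
$$\Omega_{\pm n}=-\frac{s^2}{\sinh((n+1)\delta)\,\sinh((n-1)\delta)}<0,\qquad n\ge2.\tag{20}$$

Therefore $f_1^+,f_2^+,f^-_{-1},f^-_{-2}$ are regular at $\epsilon=0$, and $f_1^+$ and $f^-_{-1}$ take a common value $F(\kappa)$ there. By (20) every term in the iteration of (6) is positive, so $F>0$. Equation (4) at $n=\pm1$ gives $f_0^\pm=\pm sF/\epsilon+O(1)$. Then (7) with $n=0$ gives
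$$W=-2s^2(\cosh\kappa-c)F^2\epsilon^{-2}+O(\epsilon^{-1}).$$
So $W-2s^2(\cosh\kappa-c)F^2P$ is elliptic with at most one simple pole per cell. Such a function is constant, which proves (19).

For real $x$, $W$ is positive when $\kappa>\delta$. Its positive zeros $\delta=\kappa_0>\kappa_1\,(>\kappa_2)$ are simple, so $\partial_\kappa W$ has sign $(-1)^j$ at $\kappa_j$. For $j=1,2$, equation (19) gives
$$\frac{d\kappa_j}{dP}=\frac{2s^2(c-\cosh\kappa_j)F^2}{\partial_\kappa W},$$
which also has sign $(-1)^j$. Since $P$ decreases with $\beta$ and $\omega$ decreases with $\kappa$, this proves (b).

### 3.3 The critical lattice spacing

Fix $\beta<\frac12$, and let $k(\delta)$ be the bottom of the spectrum of $K$. It is continuous in $\delta$ and positive for $c<2$. It is negative for large $\delta$, because $k\le2s^{-2}+V_0\to-\infty$. We show that $k'<0$ at every zero, so that the zero is unique.

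At a zero, $k$ is a simple isolated eigenvalue with a positive eigenvector $\phi$, which we normalise by $\phi_0=1$. By (17), for $n\ne0$,
$$\phi_{n+1}+\phi_{n-1}=(2+s^2V_n)\phi_n\ge(4c-2)\phi_n.\tag{21}$$
So $\phi$ is convex on each side of the origin, and it decreases outwards since it tends to zero. Then (21) gives $\phi_n\le(4c-3)^{-|n|}$, and hence
$$\sum_{n\ne0}\phi_n^2\le\frac1{4(c-1)(2c-1)}.\tag{22}$$
The equation at $n=0$ reads
$$c\operatorname{sech}^2\beta\delta=2+\frac{2-\phi_1-\phi_{-1}}{2s^2}\in\big(2,\;2+s^{-2}\big).\tag{23}$$
In particular $c>2$, so $\delta>1$.

Since $x_n=(n+\beta)\delta$, the Hellmann-Feynman formula gives
$$-\frac{\|\phi\|^2}{2c}\,k'=\frac{\|\nabla\phi\|^2}{s^3}+\sum_n\Big(\tanh\delta-\frac{2x_nT_n}{\delta}\Big)\frac{\phi_n^2}{C_n^2}.$$
For $n=0$ the bracket is at least $\tanh\delta-\tanh(\delta/2)=\tanh(\delta/2)/c$, and $C_0^{-2}>2/c$ by (23). For $n\ne0$ we have $x_nT_n/C_n^2\le1/C_n\le\operatorname{sech}(\delta/2)$. By (22), the sum is therefore at least
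$$\operatorname{sech}\frac\delta2\left(\frac{2\sinh(\delta/2)}{c^2}-\frac1{2\delta(c-1)(2c-1)}\right).$$
This is positive, because $2\sinh(\delta/2)>\delta>1$ and $2(c-1)(2c-1)>c^2$.

So $k$ has a single zero. The corresponding spacing $h_*(\beta)$ is continuous by the implicit function theorem. By (16), the second mode exists exactly when $h>h_*(\beta)$.

Equation (23) implies $\cosh\delta-\cosh2\beta\delta>1$, which forces $h_*\to2$ as $\beta\to\frac12$. For a given $h$, equation (19) at $\kappa=0$ shows that $W$ vanishes for at most one $\beta$. Hence $h_*$ is injective, and therefore strictly increasing.

Finally take $\beta=0$. Then (23) becomes $(c-2)(c^2-1)=1-\phi_1$. Here $s^2>3$ and $V_1=4-2/c>3$, so (21) gives $\phi_1\le(1+s^2V_1)^{-1}<0.1$. The increasing function $(c-2)(c^2-1)$ is below $0.85$ at $h=1.23$ and above $1$ at $h=1.24$. This completes the proof of (a).

## 4. The shape mode and the Casimir energy

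### 4.1 Continuum limit

Let $x$ be real, $0\le\kappa\le\delta\le1$ and $|g|\le3$. In (8) use
$$G(n'-n)\le\delta^{-1}(1+|x_n|)(1+|x_{n'}|),\qquad\sum_n\Omega_n(1+|x_n|)^2\le\Lambda\delta,$$
where $\Lambda$ is an absolute constant. The $k$th term is then at most $\delta(6\Lambda)^k/k!$, so $W=O(\delta)$. Cauchy's estimate gives $\partial_g^2W=O(\delta)$ for $|g|\le2$.

By (7), $\partial_gW=-2\sum\Omega_nf_n^-f_n^+$. We expand about $g_0=\cosh\kappa$, using (11) and $c-g_0=O(\delta^2)$. At $g=c$ this gives
$$W=2\sinh\kappa\,\frac{A-1}{A+1}+\frac{2(c-\cosh\kappa)}{(A+1)^2}\sum_n\Omega_n(T_n^2-A^2)+O(\delta^5).$$

Now restrict to $\kappa\le\delta^3$, so that $A=O(\delta^2)$. We have $\Omega_n=\delta^2C_n^{-2}(1+O(\delta^2))$, and the midpoint rule gives $\sum\Omega_nT_n^2=\frac23\delta+O(\delta^3)$. Hence
$$W=-2\kappa+\tfrac23\delta^3+O(\delta^5)$$
uniformly in $x$ and in this range of $\kappa$. So for small $\delta$, $W$ has a zero at $\kappa=\delta^3/3+O(\delta^5)$. By (a), this zero is $\kappa_1$. Since $\delta=h+O(h^3)$, equation (5) gives (c).

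This answers the question raised in [8]. The frequency $\nu=\omega_1/2\pi$ tends to the band edge $1/2\pi\approx0.159$, not to Rice's value $0.175$. The decay length of the mode is $h/\kappa_1\sim3/h^2$, so the mode spreads out and disappears in the limit.

### 4.2 Arbitrary spacing, and wobbling kinks

Take $\beta=0$. The eigenvectors alternate in parity, so the first internal mode $u$ is odd, with $u_n>0$ for $n\ge1$.

Set $A=0$ and $\kappa=\kappa_1$ in (10), multiply by $u_n$ and sum over $n\ge1$. There is no boundary term, since $u_0=v_0=0$. Using (4) we get
$$\sum_{n\ge1}\Omega_nz^nu_n\Big((c-\cosh\kappa_1)T_n-\frac cs\sinh\kappa_1\Big)=0.$$
The weights are positive, and $T_n$ increases from $s/c$ towards $1$. So for every $h$,
$$\frac sc<\frac{c\sinh\kappa_1}{s(c-\cosh\kappa_1)}<1.\tag{24}$$

For $h=1$ we have $c=5/3$ and $s=4/3$. Then (24) gives $1.45<e^{\kappa_1}<1.56$, and so $0.146<\nu<0.151$. By (b), the upper bound holds at every kink position. The collective coordinate value $0.152$ of [8] is thus a good estimate at this spacing. The spectral peak reported there at $\nu=0.161$ lies just inside the phonon band, and is not the internal mode.

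We now prove (d). The condition $h\ge2/\sqrt3$ means $c\ge2$, and we first show that it implies $2\omega_1>2/h$. If not, (5) gives $c-\cosh\kappa_1\le(c+1)/4$. Then $\cosh\kappa_1\ge(3c-1)/4$, while (24) gives $\sinh\kappa_1<(c+1)/4$. Hence
$$1=\cosh^2\kappa_1-\sinh^2\kappa_1>\tfrac12c(c-1)\ge1,$$
a contradiction. So all the higher harmonics of $\omega_1$ lie above the band.

The rest is the continuation argument that Kevrekidis and Weinstein [5] used for conventional lattices. Equation (1) preserves the symmetry $\psi_{-n}=\pi-\psi_n$. Put $\psi=\psi^K+w(\tau)$, where $\tau=\omega t$ and $w$ takes values in the odd sequences in $\ell^2$. Then
$$\omega^2w''+Lw-R(w)=0,$$
where $R$ is smooth and $R(w)=O(\|w\|^2)$. Regard the left side as a map from $H^2$ to $L^2$, on functions that are even and $2\pi$-periodic in $\tau$.

On odd sequences the spectrum of $L$ is $\{\omega_1^2\}\cup[1,4/h^2]$. At $(\omega,w)=(\omega_1,0)$ the linearisation acts on the coefficient of $\cos j\tau$ as $L-j^2\omega_1^2$. This is invertible for $j\ne1$, with inverse $O(j^{-2})$ for large $j$. So the linearisation has kernel spanned by $u\cos\tau$, and its range is the orthogonal complement of that vector.

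The $\omega$-derivative of the linearisation sends $u\cos\tau$ to $-2\omega_1u\cos\tau$, which is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem [16]. It gives, for small $\epsilon$, exact periodic solutions
$$\psi=\psi^K+\epsilon u\cos\omega t+O(\epsilon^2),\qquad\omega=\omega_1+O(\epsilon),$$
with the remainder in $\ell^2$. This proves (d).

### 4.3 Casimir energy

Let $L_M$ and $L^0_M$ be the truncations of $L$ and $L^0$ to $|n|\le M$. Following [10], with $\hbar=1$, the Casimir energy is
$$\mathcal E=\lim_{M\to\infty}\mathcal E_M,\qquad\mathcal E_M=\tfrac12\operatorname{tr}\Big(\sqrt{L_M}-\sqrt{L_M^0}\Big).$$

For $t>0$ define $\kappa>\delta$ by $\cosh\kappa=c+(c-1)t^2$, and put $D=\det(1-cB)$. Now $g_0=\cosh\kappa>c$ and $\Omega\le s^2/c^2<1$. So the operator
$$2g_0-S-2g_0\Omega=2(c-1)L+2(g_0-c)(1-\Omega)$$
is strictly positive, which means that $g_0B<1$. By (9) and (11),
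$$D_0:=\frac{\sinh(\kappa-\delta)}{\sinh(\kappa+\delta)}\le D\le1.\tag{25}$$

The identity $\pi(\sqrt p-\sqrt q)=\int_0^\infty\ln\frac{p+t^2}{q+t^2}\,dt$ gives $2\pi\mathcal E_M=\int_0^\infty\ln\det(1-cB_M)\,dt$. Here $B_M$ is formed as in (9), but from the truncated operator.

For a strictly positive operator $X$ we have $\langle v,X^{-1}v\rangle=\sup_w\big(2\langle v,w\rangle-\langle w,Xw\rangle\big)$. Truncation restricts $w$ to $|n|\le M$. So $B_M$ increases to $B$, and hence converges in trace norm. By monotone convergence,
$$\mathcal E=\frac1{2\pi}\int_0^\infty\ln D\,dt.\tag{26}$$
The integral converges at $t=0$ by (25), and at infinity because $\operatorname{tr}B=O(t^{-2})$.

By (19), $D$ depends on the kink position only through $P$, and
$$I:=\frac{\partial\ln D}{\partial P}=\frac{s^2(\cosh\kappa-c)F^2}{D\sinh\kappa}>0.\tag{27}$$
So $\mathcal E$ strictly increases with $P$, and strictly decreases with $\beta$.

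To estimate $F$, let $F_g$ be the value of $f_1^+$ at $x=i\pi/2$ for general $g$, so that $F=F_c$. By (20) and the half-line determinant formula, $F_g/z=\prod_j(1+g\lambda_j)$ with $\lambda_j\ge0$. Thus $\ln(F_g/z)$ is increasing and concave for $g\ge0$, and it vanishes at $g=0$. Equation (11) gives $F_{g_0}=c/\sinh(\kappa+\delta)$, and so
$$0\le\ln\frac{F_{g_0}}{F}\le\Big(1-\frac c{\cosh\kappa}\Big)\ln\frac{F_{g_0}}z.\tag{28}$$
For $\delta<\kappa\le1$ the right side is at most $\frac12\kappa^2\ln(5/\kappa)=O(\kappa)$.

Replacing $F$ by $F_{g_0}$ and $D$ by $D_0$ in (27) gives the upper bound
$$I\,dt\le\frac{s^2c^2\,dt}{\sinh\kappa\,(\cosh\kappa+c)}=\frac{s^2c^2\,d\kappa}{2(\cosh\kappa+c)\sqrt{(c-1)(\cosh\kappa-c)}}.$$
As $\delta\to0$, this shows that the ranges $\delta<\kappa<2\delta$ and $\kappa>1$ contribute $O(\delta)$ to $\int I\,dt$. On $2\delta\le\kappa\le1$, (25) and (28) show that the bound is attained up to a factor $1+O(\kappa+\delta/\kappa)$. There
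$$I\,dt=\frac{\delta}{2\kappa}\big(1+O(\kappa+\delta/\kappa)\big)\,d\kappa .$$
Integrating, we find that uniformly in the kink position,
$$\frac{d\mathcal E}{dP}=\frac\delta{4\pi}\Big(\ln\frac1\delta+O(1)\Big).\tag{29}$$

Finally, $|\cos2\pi j\beta-(-1)^j|\le2j^2\cos^2\pi\beta$, so (18) gives
$$P(\beta\delta)-P(\delta/2)=\frac{16\pi^2}{\delta^2}e^{-\pi^2/\delta}\cos^2\pi\beta\,\big(1+O(e^{-\pi^2/\delta})\big).$$
Combining this with (29) and $1/\delta=1/h+O(h)$ proves (e).

## 5. Conclusion

The shape mode proposed in [8] exists for every lattice spacing and kink position, and it merges with the phonon band as $h\to0$. For $h>h_*(0)$ there is a second mode, present when the kink is near a site and absent near the middle of a bond. The number of bound states therefore changes twice as the kink is moved through one lattice cell.

Formula (19) shows that the fluctuation determinant depends on the kink position only through the moduli space metric. It proves that the extrema of the Casimir energy lie where they were found numerically in [10], and that the profile becomes sinusoidal as $h\to0$. The chain in [11] built from the sine-Gordon kink profile has Hessian $2(c-1)L$ when its spacing is $\delta$. So the mode count, the convergence of the Casimir sum and its monotonicity hold for that chain too.

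We have not proved that the resonance windows of [8] exist. The frequencies found here are the input that the energy exchange mechanism requires. It would be interesting to know how the windows change at $h_*(0)$, where the second mode first becomes available.
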